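# Three limits are necessary and sufficient for learning Koopman spectra on compact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The approximate point spectrum of a Koopman operator can be learned from snapshots of a continuous system in three successive limits. *Can any method use fewer, and how does the answer depend on the data?* We prove that on every compact manifold no deterministic method can, even with exact trajectories from initial conditions of its own choosing. This settles a sharpness problem left by the work of Colbrook, Mezić and Stepanenko and of Sorg. The obstruction already occurs for the spectral radius, and every two-limit method that tosses coins fails with probability one on some system. Conversely, three limits suffice for the full spectrum, and independent samples from the volume save exactly one limit. We determine the optimal number of limits for both spectral sets, for four standard classes of systems and three kinds of data, on every $L^p$ with $1\le p<\infty$. For measure-preserving systems the full spectrum still needs three limits. With a known modulus of continuity it needs one if the modulus is Lipschitz, and two otherwise.

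---

Convergent methods for Koopman spectra refine several parameters in turn: the number of snapshots, the size of the dictionary and a residual tolerance [6]. The Solvability Complexity Index (SCI) [4, 5] is the least number of such nested limits with which a problem can be solved.

Colbrook, Mezić and Stepanenko [1, Theorem 2.3] showed that three limits suffice for the approximate point spectrum of a continuous system on a compact space. A modulus of continuity saves one limit, and preservation of measure saves another. On the disk and the interval they constructed systems that defeat one-limit methods. Their lower bound against two limits [1, Theorem 2.15] concerns $\mathbb N$ with counting measure, which is outside the compact, finite-measure setting of the upper bound. Sorg [2, 3] extended the upper bounds to $L^p$ and identified sharpness in the absence of a modulus as the remaining problem. Related classifications on reproducing kernel spaces are in [7]. To our knowledge, three limits were not known to be necessary on any compact state space. We contribute:

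- **Sharp lower bounds.** Three limits are necessary on every compact manifold. In dimension at least two this holds for homeomorphisms whose Koopman operators have norm arbitrarily close to one.
- **Algorithms for the full spectrum.** For general systems, the full spectrum costs no more limits than its approximate point part.
- **A complete classification.** We match upper and lower bounds for fixed sensors, exact trajectories and random sampling.

### Dynamical setup

Let $\mathcal X$ be a compact connected smooth Riemannian manifold of dimension $d\ge1$, possibly with boundary. Write $d_{\mathcal X}$ for its path distance and $\omega$ for its normalized volume, and fix $1\le p<\infty$. The Koopman operator of $F:\mathcal X\to\mathcal X$ is $\mathcal K_Ff=f\circ F$ on $L^p(\mathcal X,\omega)$.

We study its spectrum $\mathrm{Sp}$ and approximate point spectrum $\mathrm{Sp}_{\rm ap}$ in the Hausdorff metric. Since $\partial\,\mathrm{Sp}\subset\mathrm{Sp}_{\rm ap}$, the largest modulus in either set is the spectral radius $r(\mathcal K_F)$.

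Let $\alpha$ be increasing and continuous with $\alpha(0)=0$. The classes of [1] are:

- $\Omega$, the continuous maps for which $\mathcal K_F$ is well defined and bounded;
- $\Omega^\alpha$, the maps in $\Omega$ with $d_{\mathcal X}(Fx,Fy)\le\alpha(d_{\mathcal X}(x,y))$;
- $\Omega^m$, the continuous maps that preserve $\omega$;
- $\Omega^{\alpha,m}=\Omega^\alpha\cap\Omega^m$.

A map $F$ is *periodic* if $F^q=\mathrm{id}$ for some $q\ge1$. A measure-preserving map is *invertible* if it is injective on a set of full measure, or equivalently if the isometry $\mathcal K_F$ is onto. In that case $\mathrm{Sp}=\mathrm{Sp}_{\rm ap}$ lies in the unit circle $\mathbb T$. Otherwise $\mathrm{Sp}$ is the closed unit disk.

### Multiple limits and three kinds of data

An *algorithm* $\Gamma$ associates with each input a finite set of queries, such that every input with the same answers to these queries has the same output. A *tower of height $k$* for a quantity $\Xi$ is a family of algorithms with
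$$\Xi(F)=\lim_{n_k\to\infty}\cdots\lim_{n_1\to\infty}\Gamma_{n_k,\dots,n_1}(F).$$
These are the general towers of [1, 5]. We consider three kinds of queries.

- **(S) Fixed sensors.** A dense sequence $(\hat x_j)$ is given. The query $(j,k)$ returns a point within $2^{-k}$ of $F(\hat x_j)$. Convergence is required for every admissible table of answers. This is the model of [1].
- **(E) Exact data.** Any point $x$ may be queried, adaptively, and the answer is $F(x)$. Whole trajectories are therefore available. This is the exact model of [2].
- **(R) Random sampling.** The algorithms depend on a seed from an arbitrary probability space. The query $(x,k)$ returns $\tilde F(x,k)$, where $\tilde F$ is any Borel function with $d_{\mathcal X}(\tilde F(x,k),F(x))\le2^{-k}$. For every $F$ and $\tilde F$, convergence is required with probability greater than $1/2$.

Randomized algorithms are assumed to halt almost surely. Their outputs, and the events that a query falls in a given Borel set, are assumed measurable. A tower in model S is also a tower in models E and R.

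## Results

### A complete classification

**Theorem 1.** *Suppose that $\alpha(t)\ge\kappa t$ for $0\le t\le\operatorname{diam}\mathcal X$, where $\kappa>1$. The least positive height of a tower is as follows.*

| Set | Data | $\Omega$ | $\Omega^\alpha$ | $\Omega^m$ | $\Omega^{\alpha,m}$ |
|---|---|---|---|---|---|
| $\mathrm{Sp}_{\rm ap}$ | S | 3 | 2 | $e$ | 1 |
| $\mathrm{Sp}_{\rm ap}$ | E | 3 | 2 | 1 | 1 |
| $\mathrm{Sp}_{\rm ap}$ | R | 2 | 2 | 1 | 1 |
| $\mathrm{Sp}$ | S or E | 3 | 2 | 3 | $\ell$ |
| $\mathrm{Sp}$ | R | 2 | 2 | 2 | $\ell$ |

*Here $\ell=1$ if $L_\alpha:=\liminf_{t\downarrow0}\alpha(t)/t$ is finite, and $\ell=2$ otherwise. Also $e=2$ if $d\ge2$ and $\Omega^m$ contains a periodic map other than the identity, and $e=1$ otherwise. The towers in model R converge almost surely.*

In the first row, the upper bounds $3,2,2,1$ are those of [1], extended to other exponents in [2, 3]. The lower bounds of two limits for $\Omega^\alpha$ on the interval and for $\Omega^m$ on the disk are also in [1].

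### Randomness and trajectories

Coin tosses do not remove a limit for $\Omega$, whereas sampling from $\omega$ does. In the first case we find a system on which the probability of success is zero (Theorem 8). The same theorem shows that one-limit methods fail with probability one on some Lipschitz system, however they sample. The corresponding bound in [1, Theorem 2.9] is $1/2$.

For measure-preserving systems, exact trajectories give $\mathrm{Sp}_{\rm ap}$ in one limit without any modulus of continuity. Thus the two-limit barrier on the disk in [1] depends on the measurement model.

### The full spectrum and invertibility

The direct route to the full spectrum uses the adjoint, and this costs a further limit because $\|\mathcal K_F^*f\|$ is not an average over snapshots. We avoid the adjoint by testing whether the range of $\mathcal K_F-z$ is dense (Theorem 2). For measure-preserving systems this amounts to deciding invertibility, which we show needs three limits (Theorem 11).

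## Discussion

The third limit comes from roughness. By Theorem 2(b), two limits suffice for all Hölder maps in $\Omega$, even if the exponent and constant are unknown. The lower bounds need some assumption on the state space, as finite spaces show, but the general upper bounds hold on every compact metric space.

Our results count limits and do not measure running time. In particular, the one-limit invertibility test for Lipschitz maps rests on compactness and is not a practical method. We do not treat the randomized algorithms, allowed in [1], that fail to halt with positive probability. Finally, our randomized lower bound for invertibility uses finite precision, and we do not know whether exact values at random points would help there.

## Methods

### Upper bounds: residuals and periods

We use the residuals of [1, 6], the local minimization of [8], and a variant of the threshold stabilization in [1, 5]. Splitting the spectrum according to boundedness below and density of the range is classical; compare Yahdi's proof that the spectrum is Borel for the strong operator topology [9]. The Monte Carlo step is a standard concentration argument. Lemma 5 is a topological form of the classical description of spectra through periods (see [12]).

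### Lower bounds: planting and erasing

The adversary runs the given algorithms one at a time and protects the finitely many values that each has read. It plants long transients in small balls, and may later erase a transient without changing any protected value. The transients that are never erased determine the spectral radius. Since the adversary responds to the actual queries, the algorithms may query anywhere.

The adversarial method, the shifted intervals of Lemma 10 and the conjugation in Proposition 15 come from [1]. The bookkeeping is modelled on complete sets at the third level of the Borel hierarchy [10, §23]. Continuous interval maps that preserve Lebesgue measure and are invertible without being injective were shown to be generic in [11]. We construct such maps with prescribed values and a prescribed modulus.

## Appendix: theorems and proofs

### A. Upper bounds for general systems

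**Theorem 2.** *Let $\mathcal X$ be any compact metric space with a Borel probability measure $\omega$. Both $\mathrm{Sp}$ and $\mathrm{Sp}_{\rm ap}$ can be computed:*

*(a) in three limits on $\Omega$ in model S;*

*(b) in two limits in model S on the maps in $\Omega$ that have modulus $C_F\alpha$ for some unknown constant $C_F$;*

*(c) in two limits on $\Omega$ in model R, almost surely.*

With $\alpha(t)=1/\log(2+1/t)$, part (b) covers all Hölder maps in $\Omega$.

For a real sequence $(u_k)$ and $\eta>0$, define its *$\eta$-stabilization* $(v_k)$ as follows. Put $v_1=u_1$. Put $v_k=v_{k-1}$ if $|u_k-v_{k-1}|\le\eta$, and $v_k=u_k$ otherwise.

**Lemma 3.** *If $u_k\to u$, then $v_k$ is eventually constant, with final value within $\eta$ of $u$.*

*Proof.* Once the tail of $(u_k)$ has diameter at most $\eta$, there is at most one further change. Moreover, $|v_k-u_k|\le\eta$ for all $k$. ∎

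*Proof of Theorem 2.* **Step 1: Two tests.** Choose Lipschitz functions $\phi_1,\phi_2,\dots$ that are nonzero in $L^p$ and dense in $L^p$, and put $\phi_0=0$. Define
$$\rho_{k,l}(z)=\|(\mathcal K_F-z)\phi_k-\phi_l\|_p,$$
$$\nu_N(z)=\min_{1\le k\le N}\frac{\rho_{k,0}(z)}{\|\phi_k\|_p},\qquad \tau_N(z)=\sum_{l=1}^N2^{-l}\min\Big\{1,\min_{1\le k\le N}\rho_{k,l}(z)\Big\}.$$
Then $\nu_N(z)$ decreases to $\nu(z)=\inf_{\|f\|_p=1}\|(\mathcal K_F-z)f\|_p$. By dominated convergence, $\tau_N(z)$ has a limit $\tau(z)$, which is positive exactly when the range of $\mathcal K_F-z$ is not dense. Hence
$$\mathrm{Sp}_{\rm ap}=\{\nu=0\},\qquad \mathrm{Sp}=\{\nu=0\}\cup\{\tau>0\}.$$
The function $\nu$ is $1$-Lipschitz and tends to infinity with $|z|$.

**Step 2: Estimation.** Let $G_N=\{z\in2^{-N}(\mathbb Z+i\mathbb Z):|z|\le N\}$. Partition $\mathcal X$ into finitely many Borel sets, each within $1/M$ of a sensor. On each set, replace $x$ by that sensor and $F(x)$ by a reading there of accuracy $1/M$. If $F$ has modulus $\beta$, the norm of the resulting step function differs from $\rho_{k,l}(z)$ by at most
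$$\mathrm{Lip}(\phi_k)\big(\beta(1/M)+1/M\big)+\big(|z|\,\mathrm{Lip}(\phi_k)+\mathrm{Lip}(\phi_l)\big)/M .$$
This gives estimates of $\nu_N$ and $\tau_N$ that converge as $M\to\infty$.

In case (a), take the $1/N$-stabilizations in $M$. They are eventually constant, with final errors at most $1/N$.

In case (b), choose $M=M(N)$ so that the errors on $G_N$ are at most $\max(1,C_F)/N$.

In case (c), note that $\rho_{k,l}(z)^p$ is the mean of a function with a known bound. Sample independently from $\omega$, with sufficient precision. By Hoeffding's inequality we can choose the sample size, independently of $F$, so that all errors on $G_N$ are at most $1/N$ with probability at least $1-N^{-2}$. By Borel–Cantelli, this holds almost surely for all large $N$.

In each case we obtain, for every dyadic $z$, sequences indexed by $N$ that converge to $\nu(z)$ and $\tau(z)$.

**Step 3: The tower.** Let $\hat\nu(z)$ and $\hat\tau(z)$ be the $N$th terms of the $2^{-n}$-stabilizations of these sequences. Output
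$$\Gamma_{n,N}=\{1\}\cup\{z\in G_n:\hat\nu(z)\le2^{1-n}\ \text{ or }\ \hat\tau(z)>2^{-n}\}.$$
In case (a), this depends on finitely many estimates and so is eventually constant in the innermost index $M$. By Lemma 3 it is then eventually constant in $N$, with final value $\Gamma_n$.

Constants are eigenfunctions, so $1\in\mathrm{Sp}_{\rm ap}$. Every other point of $\Gamma_n$ has $\tau>0$ or $\nu\le3\cdot2^{-n}$. The compact sets $\{\nu\le\eta\}$ decrease to $\mathrm{Sp}_{\rm ap}$ as $\eta\downarrow0$. Thus $\sup_{z\in\Gamma_n}\operatorname{dist}(z,\mathrm{Sp})\to0$.

Conversely, for large $n$, every point of $\mathrm{Sp}_{\rm ap}$ is within $2^{-n}$ of a grid point that passes the first test. The set $\mathrm{Sp}\setminus\mathrm{Sp}_{\rm ap}$ is open, since $\partial\,\mathrm{Sp}\subset\mathrm{Sp}_{\rm ap}$. Its dyadic points are therefore dense in it. Each has $\tau>0$, and so belongs to $\Gamma_n$ for all large $n$. By compactness, $\Gamma_n\to\mathrm{Sp}$. Omitting the second test gives $\mathrm{Sp}_{\rm ap}$. ∎

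### B. Upper bounds for measure-preserving systems

From now on $\mathcal X$ is again a manifold.

**Theorem 4.** *(a) On $\Omega^m$, the set $\mathrm{Sp}_{\rm ap}$ can be computed in one limit in models E and R, and in $e$ limits in model S.*

*(b) On $\Omega^{\alpha,m}$, it can be computed in one limit in model S. If $L_\alpha<\infty$, the same is true of $\mathrm{Sp}$.*

Let $q(x)$ be the least period of $x$, with $q(x)=\infty$ if $x$ is not periodic. Let $C_q$ be the group of $q$th roots of unity, and put $C_\infty=\mathbb T$.

**Lemma 5.** *For $F\in\Omega^m$,*
$$\mathrm{Sp}_{\rm ap}(\mathcal K_F)=\overline{\textstyle\bigcup_jC_{q(\hat x_j)}}.$$
*In particular, this set is independent of $p$, and it equals $\mathbb T$ unless $F$ is periodic.*

*Proof.* Fix $x$, $\lambda\in C_{q(x)}$ and $N$. Choose a neighbourhood $U$ of $x$ such that $F^k(U)\cap U=\emptyset$ whenever $1\le k<N$ and $F^kx\ne x$. Put
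$$f=\sum_{k=0}^{N-1}\lambda^{-k}\,1_U\circ F^k.$$
At each point, all nonzero terms have the same phase. So $|f|$ is integer-valued and $\|f\|_p^p\ge\|f\|_1=N\omega(U)$. Telescoping gives $\|(\mathcal K_F-\lambda)f\|_p\le2\omega(U)^{1/p}$. Hence $\lambda\in\mathrm{Sp}_{\rm ap}$.

Since $\mathcal K_F$ is an isometry, $\mathrm{Sp}_{\rm ap}\subset\mathbb T$. Suppose that the closure in the statement is not $\mathbb T$. Then the sensors have only finitely many periods $q_1,\dots,q_b$, all finite. The closed invariant sets $\mathrm{Fix}(F^{q_i})$ cover $\mathcal X$. Thus $F$ is periodic and $\prod_i(\mathcal K_F^{q_i}-I)=0$, which gives the reverse inclusion. ∎

**Lemma 6.** *If $L_\alpha<\infty$, the invertible maps form a uniformly closed subset of $\Omega^{\alpha,m}$.*

*Proof.* Subdividing shortest paths shows that every $F\in\Omega^{\alpha,m}$ is $L_\alpha$-Lipschitz. Such a map is onto, because its image is closed and has full measure. Let $J_F$ be its absolute Jacobian. The area formula [16, §3.2] states that
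$$\int_AJ_F\,d\omega=\int\#(A\cap F^{-1}y)\,d\omega(y)\qquad\text{for Borel sets }A.$$

If $J_F\le1$ almost everywhere, then almost every point has exactly one preimage, so $F$ is invertible. Conversely, if $F$ is invertible, then almost every point has exactly one preimage, because Lipschitz maps send null sets to null sets. It follows that $\int_AJ_F\,d\omega=\omega(F(A))=\omega(F^{-1}F(A))=\omega(A)$, and so $J_F=1$ almost everywhere.

If maps between open subsets of $\mathbb R^d$ converge uniformly with bounded Lipschitz constants, their Jacobian determinants converge weak-$*$ in $L^\infty$ [15, Theorem 8.20]. Applied in charts, where the volume density is continuous, this shows that the condition $J_F\le1$ passes to uniform limits. ∎

*Proof of Theorem 4.* **Step 1: Exact trajectories.** For $j\le n$, follow $\hat x_j$ for $n$ steps. If each of these points has returned to its starting position, output $\bigcup_{j\le n}C_{q(\hat x_j)}$. Otherwise output $\mathbb T$. By Lemma 5, every output point is within $\pi/n$ of $\mathrm{Sp}_{\rm ap}$. The output also contains $C_{q(\hat x_j)}$ for all $j\le n$, so it converges.

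**Step 2: Local minimization.** By Lemma 5 we may take $p=2$. For a Hilbert space isometry, the Wold decomposition gives $\nu(z)=\operatorname{dist}(z,\mathrm{Sp}_{\rm ap})$.

Let $G_N'=G_N\cap\{|z|\le2\}$. Suppose that we have estimates of $\nu_N$ on $G_N'$ with error at most $1/N$. Adding $1/N$ gives a function $h_N$ with $\nu\le h_N\le\nu+\eta_N$, where $\eta_N\to0$ by Dini's theorem. For each $z\in G_N'$, output one minimizer of $h_N$ on
$$\{w\in G_N':|w-z|\le h_N(z)+2^{-N}\}.$$
This set contains a point within $2^{-N}$ of $\mathrm{Sp}_{\rm ap}$, so every output point $w$ has $\nu(w)\le2^{-N}+\eta_N$. Also, every point of $\mathrm{Sp}_{\rm ap}$ is within $3\cdot2^{-N}+\eta_N$ of an output point. Hence the outputs converge.

Step 2 of the proof of Theorem 2 supplies the estimates. They are available directly on $\Omega^{\alpha,m}$, almost surely for large $N$ in model R, and after one inner limit on $\Omega^m$ in model S.

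**Step 3: The case $e=1$.** Here every periodic map in $\Omega^m$ is an isometry. Indeed, either it is the identity, or it is a homeomorphism of an interval or circle that preserves length. Run Step 2 with the modulus $\alpha(t)=t$. Output $\mathbb T$ instead if the first $N$ sensors, read to accuracy $2^{-N}$, certify that $F$ is not $1$-Lipschitz. If $F$ is not $1$-Lipschitz, this happens for all large $N$, and the output is correct by Lemma 5.

**Step 4: The full spectrum when $L_\alpha<\infty$.** Read the first $N$ sensors to accuracy $2^{-N}$. If some invertible map in $\Omega^{\alpha,m}$ fits these readings to that accuracy, use the output of Step 2. Otherwise output the closed unit disk.

For invertible $F$ this converges to $\mathrm{Sp}_{\rm ap}=\mathrm{Sp}$. If invertible maps fit for infinitely many $N$, then by equicontinuity they converge uniformly to $F$, and $F$ is invertible by Lemma 6. So for non-invertible $F$ the output is eventually the disk. ∎

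### C. Block maps

Choose a coordinate ball $\mathcal U$, centred at $0$ and relatively compact in an interior chart in which $\omega$ is Lebesgue measure. Such coordinates are obtained by integrating the density along one coordinate. Let $r_0\le1$ be at most half the radius of $\mathcal U$. Choose open Euclidean balls $B_1,B_2,\dots\subset\{|x|<r_0\}$ that have disjoint closures and converge to $\{0\}$.

A *block map* is the identity outside these balls. On each $\overline{B_j}$ it is a continuous self-map, called a *block*, that fixes the boundary pointwise. Block maps are continuous because the balls shrink to a point. The Koopman operator of a block map is the $\ell^p$-direct sum of those of its blocks and an identity operator.

In a ball with centre $c$ and radius $r$, write the points of the shell $r/2\le|x-c|\le r$ as
$$x=c+r\varrho(t)\theta,\qquad \varrho(t)=\big(2^{-d}+(1-2^{-d})t\big)^{1/d},\qquad t\in[0,1],\ \theta\in S^{d-1}.$$
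On the shell, volume is proportional to $dt\,d\theta$. Let $g:[0,1]\to[0,1]$ be continuous and fix both endpoints. Its *lift* is the block that acts by $(t,\theta)\mapsto(g(t),\theta)$ on the shell and fixes the inner ball. The powers of the Koopman operators of $g$ and of its lift have the same norms. If $g$ preserves measure, so does its lift, and the lift is then invertible exactly when $g$ is.

**Lemma 7.** *There is a constant $C$, independent of $r_0$ and the balls, such that the following hold when all blocks of $F$ are lifts. Write $u=d_{\mathcal X}(x,y)$.*

*(i) We have $d_{\mathcal X}(Fx,Fy)\le u+Cr_0$.*

*(ii) If each lifted map is Lipschitz with $|g'-1|\le\eta\le1$ almost everywhere, then $F$ is $(1+C\eta)$-Lipschitz.*

*(iii) If each lifted map satisfies $|g(t)-g(t')|\le A|t-t'|+\epsilon$ with $A\ge1$, then $d_{\mathcal X}(Fx,Fy)\le C(Au+\epsilon)$.*

*Proof.* In coordinates, $v=F-\mathrm{id}$ equals $r[\varrho(g(t))-\varrho(t)]\theta$ on a shell, and vanishes off the interiors of the shells. Thus $|v|\le r_0$, which gives (i).

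The function $\varrho$ is smooth on $[0,1]$, and $t$ and $\theta$ are $C/r$-Lipschitz on the shell. In case (ii) this gives $|v|+|Dv|\le C\eta$. As the metric tensor is smooth, $DF$ has Riemannian norm at most $1+C\eta$ almost everywhere, and (ii) follows.

In case (iii) we obtain $|v(x)-v(y)|\le C(A|x-y|+\epsilon)$ within one shell. For other pairs in $\mathcal U$, compare each point lying in a shell with a boundary point of that shell on the segment $[x,y]$. Euclidean and Riemannian distances are comparable on $\mathcal U$. If $y\notin\mathcal U$, then either both points are fixed, or $u$ is bounded below and (i) applies. ∎

We also use the following theorem of Boothby [13]; see also [14].

> **Transitivity.** If $d\ge2$, any finite list of distinct points in an open ball $B\subset\mathbb R^d$ can be sent to any other such list of the same length by a volume-preserving diffeomorphism with compact support in $B$.

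### D. The spectral radius

Call a randomized algorithm *discrete* if, for each input and each $\eta>0$, some finite set contains all its query points with probability at least $1-\eta$. Deterministic algorithms are discrete. So are algorithms that toss finitely many coins before halting, since for a fixed input they have only countably many halting runs.

**Theorem 8.** *Let $\delta>0$, and allow exact evaluation at arbitrary points.*

*(a) Let $\Omega_\delta$ consist of the $F\in\Omega$ with $\|\mathcal K_F\|\le1+\delta$, required to be homeomorphisms if $d\ge2$. For every family of real-valued discrete randomized algorithms $\Gamma_{n,m}$ on $\Omega_\delta$, there is $F\in\Omega_\delta$ with*
$$\mathbb P\Big(\lim_{n}\lim_{m}\Gamma_{n,m}(F)=r(\mathcal K_F)\Big)=0.$$

*(b) For every sequence of real-valued randomized algorithms $\Gamma_n$ on the $(1+\delta)$-Lipschitz homeomorphisms in $\Omega$, some $F$ in this class has $\mathbb P(\lim_n\Gamma_n(F)=r(\mathcal K_F))=0$.*

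We need two lemmas. We write $|\cdot|$ for the Lebesgue measure of subsets of $\mathbb R$.

**Lemma 9 (Uniform paths).** *Let $J$ and $D$ be nondegenerate compact intervals, and let $y,y'\in D$. There is a continuous piecewise linear path $J\to D$ from $y$ to $y'$ that sends Lebesgue measure on $J$ to $|J|/|D|$ times Lebesgue measure on $D$.*

*Proof.* Go from $y$ to $\min D$, then to $\max D$, then to $y'$. Let $n(w)\in\{1,2,3\}$ count the legs passing through $w$. Travel with speed $n(w)|D|/|J|$ at $w$. ∎

**Lemma 10 (Transients).** *For $a>1$ and $n\ge1$ there is an increasing homeomorphism $g=g_{a,n}$ of $[0,1]$, with slopes in $[a^{-p},a^p]$, such that*
$$\|\mathcal K_g^k\|=a^k\quad(k\le n),\qquad \|\mathcal K_g^k\|\le a^{\min(k,n)}(1+k)^2\quad(k\ge1).\tag{1}$$
*Suppose that each block of $F$ is either measure-preserving or a lift of some $g_{a,n}$ with $a<1+\delta$. Suppose also that for every $n$ there is a largest $a$ that occurs, denoted $a_n$. Then $r(\mathcal K_F)=\limsup_na_n$.*

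*Proof.* Choose $R\ge1$ with $(1+1/R)^2\le a^p$, and set
$$w_j=a^{-p\min(|j|,n)}\big(1+(|j|-n)_+/R\big)^{-2},\qquad j\in\mathbb Z.$$
Tile $(0,1)$ by consecutive intervals $I_j$ with lengths proportional to $w_j$. Let $g$ map $I_j$ increasingly and affinely onto $I_{j+1}$. A change of variables gives $\|\mathcal K_g^k\|^p=\sup_jw_j/w_{j+k}$.

Consecutive weights have ratio in $[a^{-p},a^p]$, and $w_0/w_k=a^{pk}$ for $k\le n$. The two factors in $w_j$ also give $w_j/w_{j+k}\le a^{pn}(1+k)^2$. This proves (1).

Put $a_*=\limsup_na_n$. By (1), $\|\mathcal K_F^k\|\ge\sup_{n\ge k}a_n^k\ge a_*^k$. Given $b>a_*$, choose $n_0$ with $a_n\le b$ for $n>n_0$. Then
$$\|\mathcal K_F^k\|\le\max\{b^k,(1+\delta)^{n_0}\}(1+k)^2.$$
Gelfand's formula completes the proof. ∎

*Proof of Theorem 8.* **Step 1: Unlikely values.** Choose nonempty open intervals $U_\sigma$ indexed by finite binary words, with $U_\emptyset=(1,1+\delta)$, such that $U_{\sigma0}$ and $U_{\sigma1}$ have disjoint closures inside $U_\sigma$. Let $\mu$ be a probability measure on $\mathbb R$. Starting at $U_\emptyset$, pass $n$ times to a child of least $\mu$-measure, and let $A_n(\mu)$ be the midpoint of the last interval. Then $A_n$ takes finitely many values, and
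$$|\sigma|\le n\ \text{ and }\ A_n(\mu)\in U_\sigma\quad\Longrightarrow\quad\mu(U_\sigma)\le2^{-|\sigma|}.\tag{2}$$

**Step 2: The adversary for (a).** Enumerate the pairs $(n,m)$ so that $m$ increases for each fixed $n$. Start with the identity map and an empty set of *protected* points. At stage $(n,m)$, do the following.

1. Let $\mu_{n,m}$ be the law of $\Gamma_{n,m}$ on the current map. Protect a finite set containing all its queries with probability at least $1-2^{-n}$. Put $a_{n,m}=A_n(\mu_{n,m})$.
2. *Erase* every block that is currently a planted lift of $g_{a,n}$, with this $n$ and with $a>a_{n,m}$. This means replacing it by a measure-preserving block with the same values at all protected points.
3. *Plant* the lift of $g_{a_{n,m},n}$ in an unused ball that contains no protected point.

For $d\ge2$, erasure by a homeomorphism is possible by transitivity, since planted blocks are homeomorphisms. For $d=1$, cut the ball at the protected points. On each piece use Lemma 9, with $D$ the whole closed ball and with the existing endpoint values.

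Each ball is changed at most twice. The maps therefore converge to a block map $F$. Both $F$ and all intermediate maps lie in $\Omega_\delta$. Protected values never change, so
$$\mathbb P(\Gamma_{n,m}(F)\in U)\le\mu_{n,m}(U)+2^{-n}\qquad\text{for every interval }U.\tag{3}$$

The block planted at $(n,m)$ survives exactly when $a_{n,m'}\ge a_{n,m}$ for all $m'>m$. For fixed $n$, the numbers $a_{n,m}$ take finitely many values. The largest surviving parameter is thus $a_n=\liminf_ma_{n,m}$, and $a_{n,m}=a_n$ for infinitely many $m$. By Lemma 10, $r(\mathcal K_F)=\limsup_na_n$.

**Step 3: Failure with probability one.** Fix $i$. Choose a subsequence along which $a_n\to r(\mathcal K_F)$ and all $a_n$ lie in one interval of level $i+1$. Its parent $U_\sigma$, which has level $i$, contains $r(\mathcal K_F)$. For large $n$ in this subsequence, (2) and (3) give
$$\liminf_m\mathbb P(\Gamma_{n,m}(F)\in U_\sigma)\le2^{-i}+2^{-n}.$$
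On the event of success, $\liminf_n\liminf_m1_{U_\sigma}(\Gamma_{n,m}(F))=1$. Two applications of Fatou's lemma bound the probability of success by $2^{-i}$. As $i$ is arbitrary, (a) follows.

**Step 4: The adversary for (b).** Shrink $U_\emptyset$ to $(1,1+\delta')$, with $\delta'$ so small that Lemma 7(ii) makes all the maps below $(1+\delta)$-Lipschitz. Start with the identity. At stage $n$, let $\mu_n$ be the law of $\Gamma_n$ on the current map, and put $a_n=A_n(\mu_n)$.

A run makes finitely many queries. So there is $j_n>j_{n-1}$ such that $\Gamma_n$ queries $\bigcup_{j\ge j_n}B_j$ with probability at most $2^{-n}$. Plant the lift of $g_{a_n,n}$ in $B_{j_n}$, and never erase.

The final map $F$ is a homeomorphism with $r(\mathcal K_F)=\limsup_na_n$. It differs from the map tested at stage $n$ only on $\bigcup_{j\ge j_n}B_j$. Hence (3) holds with the index $m$ omitted, and Step 3 applies. ∎

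### E. Invertibility of measure-preserving maps

For $F\in\Omega^m$, let $\iota(F)=\operatorname{dist}(0,\mathrm{Sp}(\mathcal K_F))$. This equals $1$ if $F$ is invertible and $0$ otherwise.

**Theorem 11.** *(a) There is no real-valued tower of height two for $\iota$ on $\Omega^m$ in model E.*

*(b) If $\alpha$ is as in Theorem 1 and $L_\alpha=\infty$, there is no real-valued tower of height one for $\iota$ on $\Omega^{\alpha,m}$ in model E or R.*

Let $\mathcal M$ be the set of continuous maps of $[0,1]$ that preserve Lebesgue measure and fix both endpoints. The *zigzag* is the non-invertible map in $\mathcal M$ with successive slopes $3,-3,3$ on the thirds of $[0,1]$.

**Lemma 12 (Unfolding).** *Let $Z\in\mathcal M$ be piecewise linear. Let $V\subset[0,1]$ be a finite set containing $0$, $1$ and the images of the break points of $Z$. There is an invertible $Z'\in\mathcal M$ such that:*

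- *$Z'=Z$ on the finite set $Z^{-1}(V)$;*
- *$Z'$ is strictly monotone between consecutive points of $Z^{-1}(V)$.*

*If $Z$ is the zigzag and positive numbers $\epsilon_k$ are given, we can also arrange that*
$$|Z'(t)-Z'(t')|\le6\cdot2^k|t-t'|+6\epsilon_k\qquad\text{for all }k\ge1.\tag{4}$$

*Proof.* Call the closed intervals between consecutive points of $V$ *cells*. The set $Z^{-1}(V)$ cuts $[0,1]$ into intervals, each mapped affinely onto a cell. If $J_1,\dots,J_q$ are those mapped onto a cell $Y$, then $\sum_b|J_b|=|Y|$.

Choose positive integers $n_k$ with $2^{-n_k}\le\epsilon_k$ and $n_{k+1}\ge n_k+k$, taking $\epsilon_k=1$ if no sequence is given. A *$k$-interval* is one of the $2^{n_k}$ equal parts of a cell. Let $W_k$ be the union of the leftmost fractions $2^{-k}$ of all $k$-intervals. For a $k$-interval $D$, put
$$P_D=(D\cap W_k)\setminus\bigcup_{l>k}W_l.$$
For $l>k$, the set $D\cap W_k$ is a union of $l$-intervals, so $W_l$ occupies the fraction $2^{-l}$ of it. Hence $|P_D|\ge2^{-k-1}|D|$. The sets $P_D$, over all $k$ and $D$, are disjoint up to null sets.

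Split each $P_D\subset Y$, and also the remainder of $Y$, in the proportions $|J_b|/|Y|$. This gives a Borel partition $Y=E_1\cup\dots\cup E_q$ with
$$|E_b|=|J_b|,\qquad |E_b\cap D|\ge\frac{|J_b|}{|Y|}\,2^{-k-1}|D|\quad\text{for every $k$-interval }D\subset Y.\tag{5}$$

Let $t_b$ be the left endpoint of $J_b$. For $y\in Y$, let $I_y$ be the interval between $Z(t_b)$ and $y$. By (5), the map $y\mapsto t_b+|E_b\cap I_y|$ is a homeomorphism from $Y$ onto $J_b$. Define $Z'$ on $J_b$ to be its inverse.

Then $Z'$ agrees with $Z$ at the endpoints of $J_b$, and sends Lebesgue measure on $J_b$ to Lebesgue measure on $E_b$. Thus $Z'\in\mathcal M$. Almost every point of $J_b$ is mapped into $E_b$, and these sets are disjoint, so $Z'$ is invertible.

For the zigzag, all proportions are $1/3$. Any interval $I\subset[0,1]$ contains $k$-intervals of total length at least $|I|-2\epsilon_k$. By (5), each of the three monotone laps of $Z'$ takes time at least $(|I|-2\epsilon_k)/(6\cdot2^k)$ to cross $I$. Summing over the laps gives (4). ∎

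Say that $g\in\mathcal M$ has *level $k$* if it is invertible, has finitely many strictly monotone laps, and satisfies
$$|g^{-1}(D)\cap[0,\tfrac12]|=\tfrac12|D|\qquad\text{for every dyadic interval $D$ of length }2^{-k}.\tag{6}$$
The identity has level $0$.

**Lemma 13 (Refinement).** *If $g$ has level $k$ and $T\subset[0,1]$ is finite, there is a map $g^+$ of level $k+1$ with $g^+=g$ on $T$ and $\|g^+-g\|_\infty\le2^{-k}$.*

*Proof.* Cut $[0,1]$ at $1/2$, at $T$, and at the finitely many $g$-preimages of multiples of $2^{-k}$. Each piece $J$ is mapped by $g$ into a unique closed dyadic interval $D(J)$ of length $2^{-k}$. Replace $g|_J$ by the path in $D(J)$ from Lemma 9 with the same endpoint values, and call the resulting map $Z$.

For each $D$, the pieces with $D(J)=D$ have total length $|D|$. By (6), those inside $[0,1/2]$ have total length $|D|/2$. Therefore $Z\in\mathcal M$, and $Z$ sends Lebesgue measure on $[0,1/2]$ to half of Lebesgue measure on $[0,1]$.

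Apply Lemma 12, including in $V$ the images of the cut points and all multiples of $2^{-k-1}$ in $[0,1]$. Let $g^+=Z'$. Each cell has the same preimage under $g^+$ as under $Z$, so $g^+$ has level $k+1$. It agrees with $g$ at the cut points and maps each $J$ into $D(J)$. ∎

**Lemma 14.** *If $g_k$ has level $k$ and $g_k\to g$ uniformly, then $g\in\mathcal M$ and $g$ is not invertible.*

*Proof.* Measure preservation passes to uniform limits. For continuous $\phi$, equation (6) and uniform continuity give $\int_0^{1/2}\phi\circ g=\frac12\int_0^1\phi$. Thus the nonzero function $1_{[0,1/2]}-\frac12$ annihilates the range of $\mathcal K_g$. ∎

*Proof of Theorem 11.* **Step 1: Part (a).** Suppose that $\Gamma_{n,m}$ is such a tower, and enumerate the pairs $(n,m)$. Start with every block equal to the identity, at level $0$.

At stage $s$, run the $s$th algorithm $\Gamma_{n,m}$ on the current map and protect its query points. If the output exceeds $1/2$, record a *vote in row $n$*. Then consider each $j\le s$, and let $k$ be the current level of the block in $B_j$. If each of the rows $j,\dots,j+k$ has more than $k$ votes, refine this block once by Lemma 13. Take $T$ to be the set of $t$-coordinates of the protected points in its shell.

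Each block converges uniformly, giving a block map $F\in\Omega^m$. Protected values never change, so the recorded outputs are exactly the numbers $\Gamma_{n,m}(F)$.

The block in $B_j$ is refined infinitely often exactly when every row $n\ge j$ receives infinitely many votes. By Lemma 14 and the direct sum decomposition,
$$\iota(F)=0\iff\text{all sufficiently large rows receive infinitely many votes.}$$
If $\iota(F)=1$, convergence of the tower gives infinitely many votes in all large rows. If $\iota(F)=0$, it gives finitely many votes in all large rows. Both cases are contradictory.

**Step 2: The modulus in (b).** Choose $\epsilon_k\downarrow0$ such that $\alpha(u)\ge4^{k+1}u$ for $u\le\epsilon_k$. Consider block maps whose blocks are lifts of the identity, of the zigzag, or of unfolded zigzags. All these interval maps satisfy (4).

Put $u=d_{\mathcal X}(x,y)$. If $\epsilon_k<u\le\epsilon_{k-1}$, Lemma 7(iii) gives $d_{\mathcal X}(Fx,Fy)\le C'2^ku$. This is at most $4^ku\le\alpha(u)$ whenever $k>k_0$, where $k_0$ is independent of $r_0$. If $u>\epsilon_{k_0}$, Lemma 7(i) gives the bound $u+Cr_0\le\kappa u$, provided $r_0$ is small enough. With this choice of $r_0$, all these block maps lie in $\Omega^{\alpha,m}$.

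**Step 3: Part (b) in model E.** Suppose that $\Gamma_n\to\iota$, and start with the identity. At stage $s$, plant a zigzag in an unused ball that contains no protected point. The resulting map $F_s$ is not invertible, so some $n_s>n_{s-1}$ has $\Gamma_{n_s}(F_s)<1/2$.

Protect the queries of this run. Then unfold the zigzag $Z$, including in $V$ the $Z$-images of the $t$-coordinates of the protected points. The final map $F$ has only invertible blocks, yet $\Gamma_{n_s}(F)<1/2$ for all $s$. This is a contradiction.

**Step 4: Part (b) in model R.** Use the same planting and unfolding, but protect precision levels $0=k_0'<k_1'<\cdots$ instead of points. At stage $s$, answer the query $(x,k)$ by $F_j(x)$ if $k_{j-1}'<k\le k_j'$ for some $j<s$, and by $F_s(x)$ otherwise.

Choose $n_s>n_{s-1}$ and $k_s'>k_{s-1}'$ so that, with probability greater than $1/2$, the algorithm $\Gamma_{n_s}$ outputs a number below $1/2$ and uses only precision levels up to $k_s'$. Then unfold with $V$ so fine, and plant next in a ball so small, that $F_{s+1}$ is uniformly within $2^{-k_s'-1}$ of $F_s$.

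All later maps, including the limit $F$, are within $2^{-k_s'}$ of $F_s$. So the answers are admissible at every stage. They are also admissible for $F$ when we put $\tilde F(x,k)=F_s(x)$ for $k_{s-1}'<k\le k_s'$. Now $\iota(F)=1$, but $\mathbb P(\Gamma_{n_s}(\tilde F)<1/2)>1/2$ for all $s$. By Fatou's lemma, the probability of convergence is at most $1/2$, a contradiction. ∎

### F. Fixed sensors and periodic maps

The last lower bound adapts the argument for the disk in [1, Theorem 2.6].

**Proposition 15.** *If $e=2$, then $\mathrm{Sp}_{\rm ap}$ cannot be computed in one limit on $\Omega^m$ in model S.*

*Proof.* By taking a power, choose $R\in\Omega^m$ of prime order $q$. Place $\mathcal U$ so that $\mathcal U,R\mathcal U,\dots,R^{q-1}\mathcal U$ are disjoint. Suppose that $\Gamma_n$ is a tower of height one.

We maintain a volume-preserving block homeomorphism $H$, initially the identity. We also maintain a finite table of answers for $F_H=H^{-1}RH$, each with error strictly below its tolerance.

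At stage $s$, choose an unused ball $B$ such that $B\cup R^{-1}B$ contains no sensor queried so far. Let $h$ be a volume-preserving twist of infinite order supported in $B$, and put $G=F_H\circ h$. Then $G^q=h$ on $B$, so $\mathrm{Sp}_{\rm ap}(\mathcal K_G)=\mathbb T$ by Lemma 5. Answer new queries with exact values of $G$. Choose $n_s>n_{s-1}$ for which the output is within $1/s$ of $\mathbb T$, and add the answers used by this run to the table.

Now replace $H$ on $B$ by a compactly supported volume-preserving diffeomorphism $h'$. The new map $F_H$ equals $Rh'$ on $B$ and $h'^{-1}R$ on $R^{-1}B$, and it is unchanged elsewhere. By transitivity we can make

- $h'(x)$ arbitrarily close to $h(x)$ for each queried sensor $x\in B$, and
- $h'^{-1}(Rx)$ arbitrarily close to $Rx$ for each queried sensor $x\in R^{-1}B$.

Indeed, small perturbations of the freely chosen points make both lists distinct. The table therefore remains admissible, with strict inequalities.

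In the limit, $H$ is a volume-preserving homeomorphism and $F=H^{-1}RH$ has $\mathrm{Sp}_{\rm ap}(\mathcal K_F)\subset C_q$. Complete the table with exact values of $F$. It is admissible, but the outputs $\Gamma_{n_s}$ converge to $\mathbb T$. This is a contradiction. ∎

### G. Proof of Theorem 1

The upper bounds follow from Theorems 2 and 4.

A tower for either spectral set gives a tower of the same height for the spectral radius. Theorem 8(a) therefore gives the entries $3$ for $\Omega$. Theorem 8(b), with $1+\delta=\kappa$, gives the entries $2$ for $\Omega^\alpha$ in all models, and for $\Omega$ in model R.

A tower for $\mathrm{Sp}$ gives one for $\iota$. Theorem 11(a) therefore gives the entry $3$ for $\Omega^m$, and Theorem 11(b) gives the case $\ell=2$. Applied with $\alpha(t)=2t+\sqrt t$, Theorem 11(b) also gives the entry $2$ for $\mathrm{Sp}$ on $\Omega^m$ in model R. Proposition 15 gives the case $e=2$. ∎

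## References

1. M. J. Colbrook, I. Mezić and A. Stepanenko, *Adversarial dynamical systems characterize when data-driven learning succeeds or fails*, arXiv:2407.06312. Theorem numbers refer to its supplementary material.
2. C. Sorg, *Residual SCI upper bounds and lower witnesses for Koopman approximate point spectra in $L^p$ for $1<p<\infty$: extended version*, arXiv:2509.16016.
3. C. Sorg, *Endpoint Koopman spectral computation: $L^1$ residual bounds, $L^\infty$ instability, and point-spectral SCI calibration families*, arXiv:2601.12044.
4. A. C. Hansen, *On the solvability complexity index, the $n$-pseudospectrum and approximations of spectra of operators*, J. Amer. Math. Soc. 24 (2011), 81–124.
5. J. Ben-Artzi, M. J. Colbrook, A. C. Hansen, O. Nevanlinna and M. Seidel, *Computing spectra – on the solvability complexity index hierarchy and towers of algorithms*, arXiv:1508.03280.
6. M. J. Colbrook and A. Townsend, *Rigorous data-driven computation of spectral properties of Koopman operators for dynamical systems*, Comm. Pure Appl. Math. 77 (2024), 221–283.
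7. N. Boullé, M. J. Colbrook and G. Conradie, *Convergent methods for Koopman operators on reproducing kernel Hilbert spaces*, arXiv:2506.15782.
8. M. J. Colbrook, B. Roman and A. C. Hansen, *How to compute spectra with error control*, Phys. Rev. Lett. 122 (2019), 250201.
9. M. Yahdi, *Borel spectrum of operators on Banach spaces*, arXiv:0912.5396.
10. A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
11. J. Bobok, J. Činč, P. Oprocha and S. Troubetzkoy, *Generic continuous Lebesgue measure-preserving interval maps are nowhere monotone but invertible a.e.*, arXiv:2405.09917.
12. W. C. Ridge, *Spectrum of a composition operator*, Proc. Amer. Math. Soc. 37 (1973), 121–127.
13. W. M. Boothby, *Transitivity of the automorphisms of certain geometric structures*, Trans. Amer. Math. Soc. 137 (1969), 93–100.
14. P. W. Michor and C. Vizman, *$n$-transitivity of certain diffeomorphism groups*, Acta Math. Univ. Comenianae 63 (1994), 221–225.
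15. B. Dacorogna, *Direct Methods in the Calculus of Variations*, 2nd ed., Springer, 2008.
16. H. Federer, *Geometric Measure Theory*, Springer, 1969.
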